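\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jsZ}{\mathcal{Z}}
\newcommand{\Cu}{\mathcal{C}u}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title[Perforation from a single Razak block]{Perforation for stably projectionless, simple $C^*$-algebras, from a single Razak block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Tikuisis: there is a simple, separable, stably projectionless, approximately subhomogeneous $C^*$-algebra whose Cuntz semigroup fails $n$-comparison for every $n$.
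The example is an inductive limit of matrix algebras over one fixed algebra $C(X)\otimes R$, where $R$ is the smallest Razak building block.
The boundary conditions of $R$ are dealt with once, by an explicit homomorphism $R\to M_3(R)$, and place no constraint on the number of coordinate projections in the connecting maps.
\end{abstract}

\maketitle

\section{Introduction}

The classification of simple, separable, nuclear $C^*$-algebras requires a regularity hypothesis, such as finite nuclear dimension or absorption of the Jiang--Su algebra $\jsZ$.
Unital algebras that violate these hypotheses were constructed by Jesper Villadsen \cite{Villadsen} and Andrew Toms \cite{Toms}; the violation is detected by perforation in $K_0$ or in the Cuntz semigroup.
Aaron Tikuisis' theorem \cite[Theorem 4.1]{Tikuisis} says that perforation also occurs among stably projectionless algebras.
This note gives a short proof of that theorem, which is stated in full as Theorem \ref{MainThm}.

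The construction in \cite{Tikuisis} uses generalizations of Razak's building blocks \cite{Razak}, in which boundary conditions are imposed at two points of a high-dimensional cube and change from stage to stage.
One must determine which diagonal maps can be unitarily conjugated so as to respect these conditions, and then solve the resulting equations for the multiplicities of the eigenmaps in such a way that nearly all of them are coordinate projections.
This is delicate: the original construction contained an error, which Henning Petzka and Tikuisis identified and repaired in \cite{PetzkaTikuisis}.

Here that whole problem is avoided by putting the boundary conditions and the topology in different tensor factors.
Every stage is a matrix algebra over $C(X)\otimes R$, where $R\subset C([0,1],M_2)$ is a fixed Razak block.
Coordinate projections act only on $C(X)$, so we may use as many of them as we like.
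What must be supplied is a substitute for the point evaluations that usually make a limit simple, since a stably projectionless algebra contains no matrix algebra in which they could take their values.
The substitute is Lemma \ref{Theta}, which is the new step: for each $z\in[0,1]$ there is a homomorphism $R\to M_3(R)$ having evaluation at $z$ as a direct summand in every fibre.
The $i^\text{th}$ connecting map then consists of $2^i$ coordinate projections and one such $3\times3$ block.
There are no multiplicity equations and no paths of unitaries.
In the proof of perforation only the size of the extra block matters, so no comparison theorem for the building blocks is needed either.

The remaining ideas are known.
Obtaining simplicity from a small proportion of point evaluations is due to Goodearl \cite{Goodearl}.
The coordinate projections and the Chern class obstruction are Villadsen's \cite{Villadsen}, their use for positive elements is Toms' \cite{Toms}, and the plan of combining these with Razak's blocks is from \cite{Tikuisis}.
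Working over one infinite product space follows R{\o}rdam \cite{Rordam:infinite}.
Limits of matrix algebras over a fixed mapping torus, with diagonal sums of shifts as connecting maps, go back to Kishimoto and Kumjian \cite{KishimotoKumjian}, and were recently used by Ma and Zheng \cite{MaZheng} for a different purpose.

Section \ref{Prelim-section} fixes notation.
Section \ref{Perforation-section} contains the theorem, three lemmas, and the construction.

\section{Preliminaries}
\label{Prelim-section}

We write $\N=\{1,2,\dots\}$, and ideals are closed and two-sided.
For square matrices $f,g$ over a $C^*$-algebra, $f\oplus g$ is the block diagonal sum, $f^{\oplus n}$ is the sum of $n$ copies of $f$, and $f\approx g$ means that $f$ and $g$ are conjugate by a permutation matrix.
Homomorphisms are $*$-homomorphisms, and they are applied to matrices entrywise with no change of notation.
Thus $(\phi\oplus\psi)(f)\approx\phi(f)\oplus\psi(f)$.

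\subsection{The Cuntz semigroup}
The Cuntz semigroup $\Cu(A)$ consists of the Cuntz classes $[a]$ of positive elements of $A\otimes\K$, with $[a]+[b]=[a\oplus b]$; see \cite{CowardElliottIvanescu}.
We need only the definition of its order for finite matrices: if $a\in M_r(A)_+$ and $b\in M_s(A)_+$, then $[a]\leq[b]$ means that
\[ \inf\{\|v^*bv-a\| : v\in M_{s\times r}(A)\}=0. \]
The semigroup is \textbf{almost unperforated} if $[a]\leq[b]$ whenever $(k+1)[a]\leq k[b]$ for some $k\in\N$.

\subsection{Approximately subhomogeneous algebras}
By a \textbf{subhomogeneous} algebra we mean a $C^*$-algebra whose irreducible representations have bounded finite dimension; any $C^*$-subalgebra of $C(\Omega,M_m)$ is one.
Sequential inductive limits of these are \textbf{approximately subhomogeneous}.
An algebra $A$ is \textbf{stably projectionless} if $0$ is the only projection in $A\otimes\K$.
This property passes to inductive limits, because a projection in $(\varinjlim A_i)\otimes\K$ is equivalent to the image of a projection in a matrix algebra over some $A_i$.

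\section{Perforation in a simple stably projectionless limit}
\label{Perforation-section}

\begin{thm}[{\cite[Theorem 4.1]{Tikuisis}, \cite{PetzkaTikuisis}}]
\label{MainThm}
There is a simple, separable, stably projectionless, approximately subhomogeneous $C^*$-algebra $A$ with the following property.
For every $n\in\N$ one can find $[a],[b]\in\Cu(A)$ and $k\in\N$ satisfying
\[ (k+1)[a]\leq k[b] \quad\text{and}\quad [a]\not\leq n[b]. \]
Consequently $A\not\cong A\otimes\jsZ$, and the nuclear dimension of $A$ is infinite.
\end{thm}

The two consequences are deduced as in \cite{Tikuisis}.
The Cuntz semigroup of a $\jsZ$-stable algebra is almost unperforated (\cite[Theorem 4.5]{Rordam:Z}, applied to the stabilization), which is incompatible with the case $n=1$.
If $A$ has nuclear dimension $m<\infty$, then by the main theorem of \cite{Robert}, $\Cu(A)$ has $m$-comparison.
In particular, $(k+1)[a]\leq k[b]$ then implies $[a]\leq(m+1)[b]$, which is incompatible with the case $n=m+1$.
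The algebra $A$ is constructed in Section \ref{Construction}.

\subsection{Vector bundles and perforation}

The topological input is the following form of Villadsen's argument \cite{Villadsen}.
For the standard properties of Chern classes, see \cite[\S14]{MilnorStasheff}.

\begin{lemma}
\label{Chern}
Let $n\in\N$ and $k=2n+1$.
There are $N\in\N$ and a projection $q\in M_N(C(\CP^{2n}))$ with the following properties.
\begin{enumerate}
\item[(i)] $w^*q^{\oplus k}w=1_{k+1}$ for some matrix $w$ over $C(\CP^{2n})$.
\item[(ii)] Let $D\in\N$ and $\Omega=(\CP^{2n})^D$, and set
\[ Q(y_0,\dots,y_{D-1}):=q(y_0)\oplus\dots\oplus q(y_{D-1}). \]
If $e\in M_r(C(\Omega))_+$ and $u$ is a matrix over $C(\Omega)$ such that
\[ \|u^*(Q^{\oplus n}\oplus e)u-1_D\|<1, \]
then $r\geq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_d$ be the space of complex polynomials in one variable of degree at most $d$.
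Regard $\CP^{2n}$ as the space of lines $\ell\subset V_{2n}$, and let $H$ be the hyperplane bundle, whose fibre at $\ell$ is the dual $\ell^*$.
Take $q$ to be a projection whose range bundle is isomorphic to $H\oplus H$.

(i) Multiplication of polynomials gives injective linear maps
\[ V_k\to\mathrm{Hom}(\ell,V_{k+2n})=\ell^*\otimes V_{2k-1}, \]
depending continuously on $\ell$.
So the trivial bundle of rank $k+1$ embeds in $H^{\oplus 2k}$, which is (i).

(ii) Let $E$ be the range bundle of $Q^{\oplus n}$; it has rank $2nD$.
Let $\xi_s$ be the pullback of $c_1(H)$ under the $s^\text{th}$ coordinate projection of $\Omega$.
By the K\"unneth and Whitney formulas,
\[ H^*(\Omega;\mathbb Z)=\mathbb Z[\xi_0,\dots,\xi_{D-1}]/\langle\xi_0^{2n+1},\dots,\xi_{D-1}^{2n+1}\rangle \]
and
\[ c_{2nD}(E)=\xi_0^{2n}\cdots\xi_{D-1}^{2n}\neq0. \]
Since $u^*(Q^{\oplus n}\oplus e)u$ is invertible, the matrix $(Q^{\oplus n}\oplus e)u$ is injective at each point of $\Omega$.
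It therefore embeds the trivial bundle $\underline{\C}^D$ in $E\oplus\underline{\C}^r$, and we can write
\[ G\oplus\underline{\C}^D\cong E\oplus\underline{\C}^r \]
for some bundle $G$.
Then $c_{2nD}(G)=c_{2nD}(E)\neq0$, so the rank $2nD+r-D$ of $G$ is at least $2nD$.
\end{proof}

\subsection{The smallest Razak building block}

Let $R$ be the algebra of those $g\in C([0,1],M_2)$ for which there is a scalar $\lambda(g)$ with
\[ g(0)=\diag(\lambda(g),0),\qquad g(1)=\diag(\lambda(g),\lambda(g)). \]
The map $\lambda:R\to\C$ is a character.
After a fixed permutation of the basis,
\begin{equation}
\label{MatrixR}
\begin{split}
M_m(R)=\{g\in C([0,1],M_{2m}):\ & g(0)=c\oplus0_m \text{ and } g(1)=c\oplus c\\
& \text{for some } c\in M_m\}.
\end{split}
\end{equation}
A projection in $M_m(R)$ has constant rank on $[0,1]$, while its rank at $1$ is twice its rank at $0$.
Hence it is zero.
Thus $R$ is stably projectionless, and so is $C(X,R)$ for every compact space $X$.

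\begin{lemma}
\label{Theta}
For each $z\in[0,1]$ there is a homomorphism $\theta_z:R\to M_3(R)$ such that
\[ \|\theta_z(g)(t)\|\geq\|g(z)\| \]
for all $m\in\N$, $g\in M_m(R)$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
The evaluations $\ev_t:R\to M_2$ form a point-norm continuous path from $\lambda\oplus0$ to $\lambda\oplus\lambda$, which passes through $\ev_z$.
Using this path in two adjacent diagonal positions at a time, we get homotopies of homomorphisms $R\to M_4$:
\begin{align*}
\diag(\lambda,0,0,0)&\sim\diag(\lambda,\lambda,0,0)\sim\diag(\lambda,\lambda,\lambda,0)\\
&\sim\diag(\lambda,\lambda,\lambda,\lambda)\sim\diag(\lambda,\ev_z,\lambda).
\end{align*}
Let $(\gamma_t)_{t\in[0,1]}$ be their concatenation, and for $g\in R$ define
\[ \theta_z(g)(t):=g(z)\oplus\gamma_t(g)\in M_6. \]
With $c=g(z)\oplus\lambda(g)\in M_3$, this equals $c\oplus0_3$ at $t=0$ and $c\oplus c$ at $t=1$.
So $\theta_z(g)\in M_3(R)$ by \eqref{MatrixR}.
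The inequality holds because $\ev_z$ is a direct summand of $\ev_t\circ\theta_z$ for every $t$.
\end{proof}

\subsection{Simplicity}

Say that $f\in C(X,M_m(R))$ \textbf{vanishes nowhere} if $f(x)(t)\neq0$ for all $(x,t)\in X\times[0,1]$.
We use the usual test for simplicity (cf.\ \cite[Section 4.3]{Tikuisis}).

\begin{lemma}
\label{Simple}
Let $X$ be a compact Hausdorff space, and let $A$ be the limit of algebras $A_i=C(X,M_{m_i}(R))$ under injective homomorphisms $\phi_i^j:A_i\to A_j$.
Suppose that, for each $i$ and each nonzero $f\in A_i$, the element $\phi_i^j(f)$ vanishes nowhere for all large $j$.
Then $A$ is simple.
\end{lemma}

\begin{proof}
Since $A_j\subset C(X\times[0,1],M_{2m_j})$, every irreducible representation of $A_j$ is equivalent to a subrepresentation of the evaluation at some point $(x,t)$ \cite[Proposition 4.1.8]{Pedersen}.
The image of $A_j$ under that evaluation is isomorphic to $M_{2m_j}$ or $M_{m_j}$, and so is simple.
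The two representations therefore have the same kernel.
Thus an element of $A_j$ that vanishes nowhere lies in no primitive ideal, and generates $A_j$ as an ideal.

A nonzero ideal of $A$ contains a nonzero element of some $A_i$.
By the above, it contains $A_j$ for all large $j$, and so it is $A$.
\end{proof}

\subsection{The construction}
\label{Construction}

Consider the compact metrizable space
\[ X:=\prod_{s=0}^\infty Y,\qquad\text{where } Y:=\prod_{n=1}^\infty\CP^{2n}, \]
and the shift $\sigma:X\to X$, $\sigma(y_0,y_1,\dots)=(y_1,y_2,\dots)$.
Put $B:=C(X,R)=C(X)\otimes R$.
Fix a sequence $(x_i,z_i)_{i\geq1}$ in $X\times[0,1]$ all of whose tails are dense, and set
\[ d_1=m_1=1,\qquad d_{i+1}=2^id_i,\qquad m_{i+1}=(2^i+3)m_i. \]
Define an injective homomorphism $\phi_i:B\to M_{2^i+3}(B)$ by
\begin{equation}
\label{Map}
\phi_i(f):=\Big(\bigoplus_{s=0}^{2^i-1}f\circ\sigma^{sd_i}\Big)\oplus\theta_{z_i}(f(x_i)),
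\end{equation}
where the last summand is regarded as a constant function $X\to M_3(R)$.
Applied entrywise, $\phi_i$ maps $A_i:=M_{m_i}(B)$ into $A_{i+1}$.
Let
\[ A:=\varinjlim(A_i,\phi_i), \]
and write $\phi_i^j=\phi_{j-1}\circ\dots\circ\phi_i$ for $j>i$.

For any square matrix $f$ over $B$, there is a square matrix $f'$ over $B$ such that
\begin{equation}
\label{Composite}
\phi_i^j(f)\approx\Big(\bigoplus_{s=0}^{d_j/d_i-1}f\circ\sigma^{sd_i}\Big)\oplus f'.
\end{equation}
This follows by induction on $j$: the numbers $sd_i+s'd_j$, for $0\leq s<d_j/d_i$ and $0\leq s'<2^j$, run exactly once through the multiples of $d_i$ in $[0,d_{j+1})$.
In particular, $f$ itself is a summand of $\phi_i^j(f)$.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Each $A_i$ is separable, subhomogeneous and stably projectionless.
So $A$ is separable, approximately subhomogeneous and stably projectionless.

\emph{Simplicity.}
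Given a nonzero $f\in A_i$, choose $j>i$ with $f(x_j)(z_j)\neq0$.
By \eqref{Composite} and \eqref{Map}, the constant function $\theta_{z_j}(f(x_j))$ is a summand of $\phi_i^l(f)$ for every $l>j$.
It vanishes nowhere by Lemma \ref{Theta}, so $A$ is simple by Lemma \ref{Simple}.

\emph{The elements $a$ and $b$.}
Fix $n\in\N$, and let $k,N,q,w$ be as in Lemma \ref{Chern}.
Since $\sum_l 2^{-l}<\infty$, we may choose $i$ such that $m_i\geq N$ and
\begin{equation}
\label{Tail}
\prod_{l=i}^\infty\Big(1+\frac3{2^l}\Big)<1+\frac1{nN}.
\end{equation}
Let $p_s:X\to\CP^{2n}$ be the projection onto the factor $\CP^{2n}$ of the $s^\text{th}$ copy of $Y$, so that $p_0\circ\sigma^s=p_s$.
Define $h\in R_+$ by $h(t)=\diag(1,t)$, so that $\lambda(h)=1$, and set
\[ a_0:=1\otimes h\in B,\qquad b_0:=(q\circ p_0)\otimes h\in M_N(B). \]
Pad these with zeros to obtain elements of $A_i$, and let $a,b\in A_+$ be their images.

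For $\epsilon>0$, the matrix $v_\epsilon=(w\circ p_0)\otimes h^\epsilon$ over $B$ satisfies
\[ v_\epsilon^*\,b_0^{\oplus k}\,v_\epsilon=1_{k+1}\otimes h^{1+2\epsilon}, \]
which tends to $a_0^{\oplus(k+1)}$ as $\epsilon\to0$.
Therefore $(k+1)[a]\leq k[b]$.

\emph{Failure of comparison.}
Suppose that $[a]\leq n[b]$.
Then $\|v^*b^{\oplus n}v-a\|<1$ for some matrix $v$ over $A$, and by density we may take its entries in $A_j$ for some $j>i$.
After deleting the rows and columns that come from the padding, $v$ is a matrix over $B$ with
\begin{equation}
\label{Approx}
\|v^*\phi_i^j(b_0)^{\oplus n}v-\phi_i^j(a_0)\|<1.
\end{equation}
Put $D:=d_j/d_i$ and $P:=m_j/m_i$.
By \eqref{Composite},
\[ \phi_i^j(a_0)\approx a_0^{\oplus D}\oplus a',\qquad
\phi_i^j(b_0)\approx\Big(\bigoplus_{s=0}^{D-1}(q\circ p_{sd_i})\otimes h\Big)\oplus b'. \]
As $\phi_i^j(b_0)$ is positive and of size $NP$, we have $b'\in M_{N(P-D)}(B)_+$.

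Embed $\Omega=(\CP^{2n})^D$ in $X$ by letting the coordinates $p_{sd_i}$, $0\leq s<D$, vary and freezing all the others, and define a homomorphism
\[ \pi:B\to C(\Omega),\qquad \pi(f):=\lambda\circ f|_\Omega. \]
With $Q$ as in Lemma \ref{Chern}, we have
\[ \pi(\phi_i^j(a_0))\approx1_D\oplus\pi(a'),\qquad \pi(\phi_i^j(b_0))\approx Q\oplus\pi(b'). \]
Applying $\pi$ to \eqref{Approx} and compressing to the corner $1_D$ yields a matrix $u$ over $C(\Omega)$ such that
\[ \|u^*(Q^{\oplus n}\oplus\pi(b')^{\oplus n})u-1_D\|<1. \]
Lemma \ref{Chern} (ii) now gives $nN(P-D)\geq D$.
That is,
\[ 1+\frac1{nN}\leq\frac PD=\prod_{l=i}^{j-1}\Big(1+\frac3{2^l}\Big), \]
which contradicts \eqref{Tail}.
Hence $[a]\not\leq n[b]$.
\end{proof}

\begin{remark*}
The infinite-dimensional space $X$ is only a convenience: the same algebra $A$ is a limit of blocks with finite-dimensional spectra.
Let $B_l\subset B$ consist of the functions that depend only on the factors $\CP^{2},\dots,\CP^{2l}$ of the coordinates $y_0,\dots,y_l$.
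Then $\bigcup_lB_l$ is dense in $B$, and $\phi_i^j$ takes $B_l$ into matrices over $B_{l+d_j-d_i}$.
So the subalgebras $M_{m_i}(B_{d_i+i})$ of $A$ increase and have dense union.
\end{remark*}

\end{document}
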